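\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}

\title{An elementary proof of global well-posedness for random 3D
vorticity equations with small initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of V.~Barbu and
M.~R\"ockner on global mild solutions, for initial vorticity small in
$(L^{3/2}(\R^3))^3$, of the random vorticity equation that arises from the
3D Navier--Stokes equation with linear noise of convolution type. The
velocity is included in the norm, and the Biot--Savart operator is estimated
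together with the heat semigroup. The nonlinear estimate then reduces to
H\"older's inequality and the linear one to Young's inequality. The
Calder\'on--Zygmund, Hardy--Littlewood--Sobolev and Sobolev inequalities,
on which the original proof rests, are not used. The range of exponents and
the form of the smallness condition are unchanged, and uniqueness is proved
in the whole solution class.
\end{abstract}

\section{Introduction}

Our starting point is the following Navier--Stokes system with linear
multiplicative noise on $(0,\infty)\times\R^3$:
\begin{equation}\label{NS}
\begin{gathered}
dX-\Delta X\,dt+(X\cdot\nabla)X\,dt
 =\sum_{i=1}^N(B_i+\lambda_iI)X\,d\beta_i(t)+\nabla\pi\,dt,\\
\nabla\cdot X=0,\qquad X(0)=x.
\end{gathered}
\end{equation}
The $\beta_i$ are independent Brownian motions with continuous paths on
$(\Omega,\mathcal F,\mathbb P)$, the $\lambda_i$ are real numbers, and
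$B_iu=h_i*u$ with $h_i\in L^1(\R^3)$. The velocity is recovered from the
vorticity $U=\operatorname{curl}X$ by the Biot--Savart law $X=KU$, where
\begin{equation}\label{BS}
Ku(\xi)=\int_{\R^3}k(\xi-\bar\xi)\times u(\bar\xi)\,d\bar\xi,
\qquad k(\xi)=-\frac{\xi}{4\pi|\xi|^3}.
\end{equation}
With $\widetilde B_i=B_i+\lambda_iI$, the curl of \eqref{NS} reads
\[
dU=(\Delta U+M(U))\,dt+\sum_{i=1}^N\widetilde B_iU\,d\beta_i(t),
\qquad M(u)=(u\cdot\nabla)Ku-(Ku\cdot\nabla)u.
\]
Barbu and R\"ockner \cite{BR} remove the stochastic integral by the
substitution
\begin{equation}\label{Gamma}
U(t)=\Gamma(t)y(t),\qquad
\Gamma(t)=\prod_{i=1}^N
\exp\Big(\beta_i(t)\widetilde B_i-\frac t2\widetilde B_i^{\,2}\Big).
\end{equation}
This leads, for each $\omega\in\Omega$, to the equation studied here,
\begin{equation}\label{mild}
y(t)=e^{t\Delta}U_0+\int_0^te^{(t-s)\Delta}\Gamma^{-1}(s)
M(\Gamma(s)y(s))\,ds,\qquad t\ge0.
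\end{equation}
Written for $U$, it is the random vorticity equation
\begin{equation}\label{vort}
U(t)=e^{t\Delta}\Gamma(t)U_0+\int_0^te^{(t-s)\Delta}\Gamma(t)\Gamma^{-1}(s)
M(U(s))\,ds.
\end{equation}

Without noise, the construction of small global solutions by a contraction
in time-weighted norms is due to H.~Fujita and T.~Kato \cite{FK} and to
T.~Kato \cite{Kato}. For the vorticity equation see Y.~Giga and T.~Miyakawa
\cite{GM} and Th.~Gallay and C.~E.~Wayne \cite{GW}. The corresponding
theorem for \eqref{mild} was proved in \cite{BR}. M.~R\"ockner, R.~Zhu and
X.~Zhu \cite{RZZ} used that theorem and its estimates to solve the
stochastic equation in the rough path sense, and I.~Munteanu and
M.~R\"ockner \cite{MR} adapted the scheme to noise of gradient type. The
only proof of the theorem known to us is the one in \cite{BR}. It bounds
$M(u)$ by means of three theorems: the Hardy--Littlewood--Sobolev inequality
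for $Ku$, the Calder\'on--Zygmund inequality for $\nabla Ku$, and the
Sobolev inequality for $u$.

The purpose of this note is to prove the same theorem with none of the
three. We put $Ky$ and $\nabla Ky$ into the norm, next to $y$ and
$\nabla y$. The nonlinearity is then a sum of products of controlled
quantities, and H\"older's inequality bounds it. In exchange, the linear
estimate has to control the velocity too. But there $K$ occurs only in the
combination $Ke^{t\Delta}$, whose kernel has no singularity, and Young's
inequality suffices.

The contraction scheme is Kato's, as in \cite{BR}. Estimating a nonlocal
operator jointly with the heat kernel is an old device for the velocity
equation, where it yields the Oseen kernel \cite{Oseen}, \cite{FJR}.
Cutting a Riesz kernel at a suitable radius is also classical; see
\cite[Ch.~V, \S1]{Stein} and \cite[Lemma~2.1]{GW}. What we add is the
choice of a norm in which these devices give the entire theorem.

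We write $L^m$ and $W^{1,m}$ for the Lebesgue and Sobolev spaces of vector
fields on $\R^3$, $|\cdot|_m$ for the norm of $L^m$, and $\|\cdot\|_{L(L^m)}$
for the operator norm. Further, $m'=\frac m{m-1}$,
$D_j=\partial/\partial\xi_j$ and $|\nabla u|_m=\sum_{j=1}^3|D_ju|_m$.
Throughout,
\begin{equation}\label{exp}
\frac32<p<2,\qquad \frac1r=\frac1p-\frac13,\qquad
\frac1q=\frac1p+\frac1r=\frac2p-\frac13,\qquad a=1-\frac3{2p}.
\end{equation}
As in \cite{BR}, $\cZ_p$ consists of the functions $y:(0,\infty)\to W^{1,p}$
for which $t^ay$ and $t^{a+\frac12}D_jy$, $j=1,2,3$, extend to elements of
$C_b([0,\infty);L^p)$. Its norm is
\[
\|y\|_{\cZ_p}=\sup_{t>0,\ 1\le j\le3}
\big(t^a|y(t)|_p+t^{a+\frac12}|D_jy(t)|_p\big).
\]
The noise is measured by
\begin{equation}\label{eta}
\eta(t)=\|\Gamma(t)\|_{L(L^p)}\|\Gamma(t)\|_{L(L^r)}
\|\Gamma^{-1}(t)\|_{L(L^q)},\qquad \eta_\infty=\sup_{t\ge0}\eta(t),
\end{equation}
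and we keep the standing assumption of \cite{BR},
\begin{equation}\label{lambda}
|\lambda_i|>(\sqrt{12}+3)|h_i|_1,\qquad i=1,\dots,N.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BR}}]\label{main}
Assume \eqref{exp} and \eqref{lambda}. The event
$\Omega_0=\{\eta_\infty<\infty\}$ has probability one, and there is
$C^*>0$, depending only on $p$, with the following property. If
$\omega\in\Omega_0$ and $U_0\in L^{3/2}$ satisfy
\begin{equation}\label{small}
\eta_\infty|U_0|_{3/2}\le C^*,
\end{equation}
then \eqref{mild} has exactly one solution $y$ in $\cZ_p$, and
\begin{itemize}
\item[\rm(i)] $M(\Gamma y)\in L^1(0,T;L^q)$ for every $T<\infty$;
\item[\rm(ii)] $t\mapsto\int_{\R^3}y(t,\xi)\cdot\varphi(\xi)\,d\xi$ is
continuous on $[0,\infty)$ for every $\varphi\in L^3\cap L^{q'}$;
\item[\rm(iii)] $U_0\mapsto y$ is a Lipschitz map from the ball
\eqref{small} of $L^{3/2}$ into $\cZ_p$.
\end{itemize}
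Consequently, $U=\Gamma y$ is the only solution of \eqref{vort} with
$\Gamma^{-1}U\in\cZ_p$.
\end{theorem}

\begin{remark}
As in the statement in \cite{BR}, the field $U_0$ is not assumed to be
divergence free. The contraction principle, there as here, gives uniqueness
only in a small ball. Lemma~\ref{class} and Step~4 below extend it to all of
$\cZ_p$, and they are needed for nothing else.
\end{remark}

\section{Proof of Theorem \ref{main}}

We use H\"older's inequality, Young's inequality
\[
|g*u|_n\le|g|_\ell\,|u|_m,\qquad
1+\frac1n=\frac1\ell+\frac1m,\quad \ell,m,n\in[1,\infty],
\]
the strong continuity of $e^{t\Delta}$ on $L^m$ for $m<\infty$, the
contraction principle, and the fact that $\beta_i(t)/t\to0$ almost surely as
$t\to\infty$. The letter $C$ stands for constants depending only on the
exponents involved.

We first record two facts about the operators. The exponentials in
\eqref{Gamma} converge in the convolution algebra of finite measures. So
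$\Gamma^{\pm1}(t)$ are convolutions with finite scalar measures, and they
are bounded on every $L^m$ and norm continuous in $t$. Next, split
$k=k_t^-+k_t^+$, where $k_t^-=k\,\mathbf 1_{\{|\xi|\le\sqrt t\}}$. Since
$|k(\xi)|=(4\pi)^{-1}|\xi|^{-2}$,
\begin{equation}\label{cut}
|k_t^-|_\ell=Ct^{\frac3{2\ell}-1}\quad\Big(1\le\ell<\frac32\Big),\qquad
|k_t^+|_\ell=Ct^{\frac3{2\ell}-1}\quad\Big(\frac32<\ell\le\infty\Big).
\end{equation}
In particular $k\in L^1+L^{m'}$ for $1\le m<3$. For such $m$, the integral
\eqref{BS} converges absolutely a.e.\ when $u\in L^m$, and
$K:L^m\to L^m+L^\infty$ is bounded. By Fubini's theorem, $K$,
$\Gamma^{\pm1}(t)$ and $e^{\tau\Delta}$ commute with one another on $L^m$,
and with $D_j$ on $W^{1,m}$.

We work in the space $V=\{u\in W^{1,p}:Ku\in W^{1,r}\}$, with the equivalent
norms
\begin{equation}\label{norm}
[u]_t=t^a\big(|u|_p+|Ku|_r\big)
+t^{a+\frac12}\big(|\nabla u|_p+|\nabla Ku|_r\big),\qquad t>0.
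\end{equation}
It is complete because $K:L^p\to L^p+L^\infty$ is continuous. For
$0<T\le\infty$, let $\cY_T$ and $\cE^m_T$ be the Banach spaces of continuous
functions $y:(0,T)\to V$ and $f:(0,T)\to L^m$, respectively, for which
\[
\|y\|_T=\sup_{0<t<T}[y(t)]_t,\qquad
\|f\|_{m,T}=\sup_{0<t<T}t^{2-\frac3{2m}}|f(t)|_m
\]
is finite and the expression under the supremum tends to $0$ as $t\to0$.
Clearly $\cY_\infty\subset\cZ_p$ and $\|y\|_{\cZ_p}\le\|y\|_\infty$.

By the commutation rules, $\Gamma^{-1}(t)M(\Gamma(t)u)=Q_t(u,u)$, where,
with $\Gamma=\Gamma(t)$,
\begin{equation}\label{Q}
Q_t(u,v)=\Gamma^{-1}\sum_{j=1}^3
\big((\Gamma u)_j\,\Gamma KD_jv-(\Gamma Ku)_j\,\Gamma D_jv\big).
\end{equation}

\begin{lemma}\label{holder}
For $u,v\in V$ and $t>0$, we have
$t^{2-\frac3{2q}}|Q_t(u,v)|_q\le\eta(t)[u]_t[v]_t$.
\end{lemma}

\begin{proof}
By H\"older's inequality,
$|Q_t(u,v)|_q\le\eta(t)(|u|_p|\nabla Kv|_r+|Ku|_r|\nabla v|_p)$, and
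$2-\frac3{2q}=2a+\frac12$.
\end{proof}

\begin{lemma}\label{young}
Let $1\le m<p$ and $\gamma=\frac12+\frac32\big(\frac1m-\frac1p\big)$. The map
$(\tau,u)\mapsto e^{\tau\Delta}u$ is continuous from $(0,\infty)\times L^m$
to $V$, and
\begin{equation}\label{heat}
[e^{\tau\Delta}u]_t\le C\,(t/\tau)^{\gamma}\,t^{1-\frac3{2m}}|u|_m,
\qquad 0<\tau\le t.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ be a multi-index with $|\alpha|\le1$, and let $\phi$ be
$D^\alpha$ of the heat kernel at time $1$. The operators
$D^\alpha e^{\tau\Delta}$ and $D^\alpha Ke^{\tau\Delta}$ have the kernels
\[
\tau^{-\frac{3+|\alpha|}2}\phi(\xi/\sqrt\tau)\qquad\text{and}\qquad
\tau^{-\frac{2+|\alpha|}2}(k*\phi)(\xi/\sqrt\tau).
\]
The function $\phi$ lies in every $L^\ell$. Hence $k*\phi\in L^\ell$ for all
$\ell>\frac32$, since $k\in L^1+L^\ell$ by \eqref{cut}. Put
$\delta=\frac1m-\frac1p\in(0,\frac12)$. Young's inequality, with
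$\frac1\ell=1-\delta$ for the first kernel and $\frac1\ell=\frac23-\delta$
for the second, gives
\[
|D^\alpha e^{\tau\Delta}u|_p+|D^\alpha Ke^{\tau\Delta}u|_r
\le C\tau^{-\frac{|\alpha|+3\delta}2}|u|_m .
\]
This implies \eqref{heat}, because $a-\frac{3\delta}2=1-\frac3{2m}$ and
$t/\tau\ge1$. For the continuity, fix $\tau_0>0$, write
$e^{\tau\Delta}u=e^{\tau_0\Delta}e^{(\tau-\tau_0)\Delta}u$ for
$\tau>\tau_0$, and use that $e^{\tau_0\Delta}:L^m\to V$ is bounded.
\end{proof}

Call an exponent $m$ \emph{admissible} if
$\frac23<\frac1m<\frac1p+\frac13$. The hypothesis $\frac32<p<2$ says
precisely that $q$ is admissible. Set
$Jf(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds$.

\begin{lemma}\label{linear}
Let $U_0\in L^{3/2}$ and $f\in\cE^m_T$, with $m$ admissible and
$0<T\le\infty$. Then $e^{t\Delta}U_0$ and $Jf$ belong to $\cY_T$, the
integral converging in $V$, and
\[
\|e^{t\Delta}U_0\|_T\le C|U_0|_{3/2},\qquad \|Jf\|_T\le C\|f\|_{m,T}.
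\]
\end{lemma}

\begin{proof}
The first bound is \eqref{heat} with $\tau=t$ and the exponent $\frac32$.
For $U_0\in C_0^\infty$, \eqref{heat} with an exponent in $(\frac32,p)$
shows that $[e^{t\Delta}U_0]_t\to0$ as $t\to0$. By density, this holds for
all $U_0\in L^{3/2}$.

Next, $Jf(t)=\int_0^1t\,e^{t(1-\sigma)\Delta}f(t\sigma)\,d\sigma$, and by
\eqref{heat}
\begin{equation}\label{beta}
\big[t\,e^{t(1-\sigma)\Delta}f(t\sigma)\big]_t
\le C(1-\sigma)^{-\gamma}\sigma^{\frac3{2m}-2}\|f\|_{m,t}.
\end{equation}
Both exponents exceed $-1$, since $m$ is admissible. Thus
$[Jf(t)]_t\le C\|f\|_{m,t}$, which gives the second bound and the vanishing
at $t=0$. The integrand is continuous in $t$ by Lemma~\ref{young}, so $Jf$
is continuous by \eqref{beta} and dominated convergence.
\end{proof}

The last lemma shows that a solution in $\cZ_p$ automatically has the extra
regularity encoded in \eqref{norm}.

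\begin{lemma}\label{class}
Let $z\in\cZ_p$, $T<\infty$ and $f(t)=Q_t(z(t),z(t))$. Then $Jf$ is well
defined and belongs to $\cY_T$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,\frac1r)$ so small that both exponents given by
$\frac1{m_\pm}=\frac1q\mp\varepsilon$ are admissible. Write $f=f^++f^-$,
where $f^\pm(t)$ is obtained by replacing $k$ with $k_t^\pm$ in \eqref{Q}.
The inequalities of Young and H\"older, and \eqref{cut} with
$\frac1\ell=\frac23\mp\varepsilon$, show that $f^\pm:(0,T)\to L^{m_\pm}$ is
continuous and that
\[
t^{2-\frac3{2m_\pm}}|f^\pm(t)|_{m_\pm}
\le c\,t^{2-\frac3{2m_\pm}\mp\frac{3\varepsilon}2}|z(t)|_p|\nabla z(t)|_p
=c\,|t^az(t)|_p\,|t^{a+\frac12}\nabla z(t)|_p,
\]
where $c$ may depend on $\omega$ and $T$. The right side is bounded. It
tends to $0$ as $t\to0$, because $t^{a+\frac12}D_jz=t^{\frac12}D_j(t^az)$
has a limit in $L^p$ and tends to $0$ in the sense of distributions. So
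$f^\pm\in\cE_T^{m_\pm}$, and Lemma~\ref{linear} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: $\mathbb P(\Omega_0)=1$.} This is the computation indicated in
\cite[Remark~1.2]{BR}. We have $\Gamma^{\pm1}(t)=e^{\pm b(t)}e^{\pm A(t)}$
with
\[
b(t)=\sum_i\Big(\lambda_i\beta_i(t)-\frac t2\lambda_i^2\Big),\qquad
A(t)=\sum_i\Big(\beta_i(t)B_i-t\lambda_iB_i-\frac t2B_i^2\Big).
\]
Since $\|B_i\|_{L(L^m)}\le|h_i|_1$ for every $m$, it follows that
\[
\log\eta(t)\le\sum_i\Big((|\lambda_i|+3|h_i|_1)|\beta_i(t)|
-\frac t2\big((|\lambda_i|-3|h_i|_1)^2-12|h_i|_1^2\big)\Big).
\]
By \eqref{lambda}, the right side tends to $-\infty$ almost surely as
$t\to\infty$. As $\eta$ is continuous, it is almost surely bounded. From now
on, $\omega\in\Omega_0$ is fixed.

\smallskip\noindent
\emph{Step 2: existence and {\rm(iii)}.} Let $C_1$ be a constant for which
both bounds of Lemma~\ref{linear} hold with $m=q$, and put
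\[
C^*=\frac1{8C_1^2},\qquad R=\frac1{4C_1\eta_\infty}.
\]
Then \eqref{small} reads $C_1|U_0|_{3/2}\le R/2$. Denote the right side of
\eqref{mild} by $G(U_0,y)$. For $y,z\in\cY_T$, the function
$t\mapsto Q_t(y(t),z(t))$ lies in $\cE^q_T$ by \eqref{Q} and
Lemma~\ref{holder}. Moreover, $Q_t(y,y)-Q_t(z,z)=Q_t(y-z,y)+Q_t(z,y-z)$.
So, by Lemmas~\ref{holder} and~\ref{linear}, $G$ maps
$L^{3/2}\times\cY_T$ into $\cY_T$ and
\begin{equation}\label{key}
\|G(U_0,y)-G(\bar U_0,z)\|_T
\le C_1|U_0-\bar U_0|_{3/2}+\frac{\|y\|_T+\|z\|_T}{4R}\,\|y-z\|_T.
\end{equation}
Take $T=\infty$. The choice $(\bar U_0,z)=(0,0)$ shows that $G(U_0,\cdot)$
maps the closed ball of radius $R$ in $\cY_\infty$ into itself. The choice
$\bar U_0=U_0$ shows that it is a contraction there, with constant
$\frac12$. Its fixed point $y$ lies in $\cZ_p$ and solves \eqref{mild}. If
$\bar y$ is the fixed point for another datum $\bar U_0$ satisfying
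\eqref{small}, then \eqref{key} gives
\begin{equation}\label{lip}
\|y-\bar y\|_{\cZ_p}\le\|y-\bar y\|_\infty\le2C_1|U_0-\bar U_0|_{3/2}.
\end{equation}

\smallskip\noindent
\emph{Step 3: {\rm(i)} and {\rm(ii)}.} The function $f(t)=Q_t(y(t),y(t))$
lies in $\cE^q_\infty$. Since $2-\frac3{2q}<1$, it belongs to $L^1(0,T;L^q)$
for $T<\infty$, and so does $M(\Gamma y)=\Gamma f$. Therefore
$y=e^{t\Delta}U_0+Jf$ is the sum of an element of $C([0,\infty);L^{3/2})$
and an element of $C([0,\infty);L^q)$, which proves (ii).

\smallskip\noindent
\emph{Step 4: uniqueness.} Let $z\in\cZ_p$ be any solution of \eqref{mild}.
By Lemmas~\ref{linear} and~\ref{class}, $z\in\cY_T$ for all $T<\infty$. Thus
$d(T)=\|y-z\|_T$ is finite and continuous in $T$, and $d(T)\to0$ as $T\to0$.
Since $\|y\|_T+\|z\|_T\le2R+d(T)$, \eqref{key} yields
\[
d(T)\le\frac12\,d(T)+\frac{d(T)^2}{4R}.
\]
So $d$ takes no value in $(0,2R)$, and hence $d\equiv0$.

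Finally, $\Gamma(t)$ is invertible on $L^p$ and commutes with the heat
semigroup. Hence $y\in\cZ_p$ solves \eqref{mild} if and only if $\Gamma y$
solves \eqref{vort}.
\end{proof}

The weak continuity in (ii) can be improved to the strong continuity known
in the deterministic case \cite[Theorem~2.2]{GW}.

\begin{corollary}
The solution given by Theorem~\ref{main} belongs to
$C_b([0,\infty);L^{3/2})$.
\end{corollary}

\begin{proof}
Let $f$ be as in Step~3. By Young's inequality,
$|e^{\tau\Delta}u|_{3/2}\le C\tau^{1-\frac3{2q}}|u|_q$, so that
\[
\big|t\,e^{t(1-\sigma)\Delta}f(t\sigma)\big|_{3/2}
\le C(1-\sigma)^{1-\frac3{2q}}\sigma^{\frac3{2q}-2}\|f\|_{q,t}.
\]
Both exponents exceed $-1$. As in Lemma~\ref{linear}, $Jf$ is therefore
bounded and continuous in $L^{3/2}$, and it tends to $0$ there as $t\to0$.
\end{proof}

\section{The random 3D Navier--Stokes equation}

Since the norm \eqref{norm} contains the velocity, the passage from $U$ to
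$X=KU$ requires no further estimate.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, the field $X=KU$ is continuous
from $(0,\infty)$ to $W^{1,r}$. For $t>0$, it satisfies
\[
t^a|X(t)|_r+t^{a+\frac12}|\nabla X(t)|_r
\le2C_1\|\Gamma(t)\|_{L(L^r)}|U_0|_{3/2}
\]
and, with the integral converging in $W^{1,r}$,
\[
X(t)=Ke^{t\Delta}\Gamma(t)U_0
+\int_0^tKe^{(t-s)\Delta}\Gamma(t)\Gamma^{-1}(s)M(U(s))\,ds.
\]
\end{corollary}

\begin{proof}
We have $X=\Gamma Ky$ with $y\in\cY_\infty$. This gives the continuity, and
the bound follows from \eqref{lip} with $\bar U_0=0$. For the equation,
apply the bounded operator $\Gamma(t)K:V\to W^{1,r}$ to \eqref{mild}.
\end{proof}

\begin{remark}
In \cite[Section~3]{BR}, the derivatives of $X$ are also estimated in $L^p$,
by the Calder\'on--Zygmund inequality. Those estimates are consequences of
Theorem~\ref{main}, not part of it, and we do not reprove them.
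\end{remark}

\begin{remark}
Outside Step~1, the proof uses only that $\Gamma^{\pm1}(t)$ are convolutions
with finite scalar measures, continuous in $t$ in total variation, and that
$\eta_\infty<\infty$. The pathwise assertions of Theorem~\ref{main}
therefore hold for every such family, with the same $C^*$ and the same
Lipschitz constant $2C_1$.
\end{remark}

\end{document}
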